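\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}

\title{\bf The possible values of the average parallelism\\ in trace monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parallelism of a trace is measured by comparing its length with its height. Krob, Mairesse and Michos proved that, in any trace monoid, the asymptotic average height $\lambda_\M$ and the asymptotic average length $\gamma_\M$ are algebraic numbers. We determine which numbers occur. If at most $C$ letters commute pairwise, then $\lambda_\M\ge(1+1/2+\cdots+1/C)/C$, and this is optimal for every $C$. As $C$ varies, the values of $\lambda_\M$ are exactly the algebraic numbers of $(0,1]$. For each fixed $C\ge3$, the values of $\gamma_\M$ are exactly the algebraic numbers of $[1,C]$, and this fails for $C=2$. The constructions rest on an extension of the Cartier--Foata inversion formula which records the height. We also use it to disprove the monotonicity of $\gamma_\M$ conjectured by the same authors.
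\end{abstract}

\section{Introduction}

A trace $t$ describes a run of a concurrent system. Its length $|t|$ counts the events, and its height $h(t)$ counts the rounds needed when independent events are performed together. The main theorem of Krob, Mairesse and Michos \cite[Prop.~5.1]{KMM} states that, for every trace monoid $\M$, the limits
\[
\lambda_\M=\lim_n\frac{\sum_{|t|=n}h(t)}{n\,\#\{t:|t|=n\}},\qquad
\gamma_\M=\lim_n\frac{\sum_{h(t)=n}|t|}{n\,\#\{t:h(t)=n\}}
\]
exist and are algebraic. Later work refined the convergence. For a connected dependence graph, the speedup $1/\lambda_\M$ is the mean size of a clique in a stationary Markov chain \cite{AM1}, and the height obeys a law of large numbers and a central limit theorem \cite{AGJM}. The speedup of more general concurrent systems is studied in \cite{AJ}.

This paper is about the limits themselves. Let $C$ be the largest number of pairwise commuting letters. Trivially $1/C\le\lambda_\M\le1$ and $1\le\gamma_\M\le C$. We know of no better bound in terms of $C$ in the literature, and of no converse to the algebraicity theorem. We first prove the optimal bound
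\[
\lambda_\M\ \ge\ \kappa_C:=\frac1C\Bigl(1+\frac12+\cdots+\frac1C\Bigr)
\]
(Proposition \ref{pr-bound}). Thus the speedup is at most about $C/\log C$, whatever the size of the alphabet. We then turn the algebraicity theorem into a characterization (Propositions \ref{pr-lambda} and \ref{pr-gamma}):
\[
\{\lambda_\M\}=\overline\Q\cap(0,1],\qquad
\{\gamma_\M:\ C\le k\}=\overline\Q\cap[1,k]\quad\text{for every }k\ge3 .
\]
The least $C$ needed to obtain a given value of $\lambda_\M$ is found up to a factor $2$. Section \ref{se-ex} shows that the condition $k\ge3$ is necessary, and gives a counterexample to the conjecture of \cite[Sec.~5.5]{KMM}.

\section{The Trace Monoid}

We use the notation of \cite{KMM}. The \emph{independence graph} $(\Sigma,I)$ is a finite simple graph, and the \emph{dependence relation} is $D=(\Sigma\times\Sigma)\setminus I$. The monoid $\M$ is generated by $\Sigma$ with the relations $ab=ba$ for $(a,b)\in I$. By a graph we always mean an independence graph. A \emph{clique} is a set of pairwise independent letters, here possibly empty. We write $c\parallel d$ if $c\times d\subset I$. The number of cliques of size $i$ is $m_i$, and the largest size is $C$.

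Each trace has a unique \emph{Cartier--Foata decomposition} $c_1\cdots c_h$ into non-empty cliques such that every letter of $c_{i+1}$ depends on some letter of $c_i$ \cite{CF}. We call the $c_i$ the \emph{levels} of the trace, and $h$ its height. We also view a trace as a heap \cite{Vi}. Its pieces are the occurrences of letters, ordered by the transitive closure of ``occurs before and depends on''. A piece lies in level $i$ when the longest chain ending at it has $i$ elements.

Disjoint unions of graphs correspond to \emph{free products} of monoids. It is sometimes convenient to give each letter $a$ a \emph{weight} $p_a>0$ and to count it by $p_ay$ instead of $y$. An integer weight has the same effect as replacing $a$ by $p_a$ pairwise dependent copies. So, after rescaling $y$, a monoid with rational weights has the generating series of an ordinary trace monoid with the same $C$.

\section{Height and Length Generating Function}

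Set $F=\sum_tx^{h(t)}y^{|t|}$, $L=F(1,y)$, $H=F(x,1)$ and
\[
\Phi=1-1/F,\qquad \mu=\sum_c(-y)^{|c|},\qquad f_c=\sum_{d\parallel c}y^{|d|},
\]
where the sums run over cliques.

\begin{proposition}\label{pr-inv}
Let $K$ be the symmetric matrix indexed by the non-empty cliques, with $K_{cc}=(-y)^{-|c|}$, $K_{cd}=-xf_{c\cup d}$ if $c\parallel d$, and all other entries zero. Then
\[
1/F=\mu(y)-(1-x)\,\one^TK^{-1}\one .
\]
In particular, $\Phi$ is additive under free products.
\end{proposition}

At $x=1$ this is the identity $L=1/\mu$ of Cartier and Foata. The rationality of $F$ is due to \cite[Prop.~4.1]{KMM}, where a non-symmetric transfer matrix is used.

\begin{proof}
Traces of height at most $n$ correspond to sequences $(c_1,\dots,c_n)$ of possibly empty cliques in which no letter of $c_i$ is independent of the whole of $c_{i-1}$. The indicator of this condition is $\sum(-1)^{|d_i|}$, summed over $d_i\subset c_i$ with $d_i\parallel c_{i-1}$. Put $d_1=d_{n+1}=\emptyset$ and sum over the $c_i$ first. The generating polynomial of these traces becomes $((EB)^n)_{\emptyset\emptyset}$, where $E=\mathrm{diag}((-y)^{|c|})$ and $B_{cd}=1_{c\parallel d}f_{c\cup d}$ are indexed by all cliques. With $\widehat K=E^{-1}-xB$, Cramer's rule gives $F/(1-x)=\det K/\det\widehat K$.

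Let $v=E\one$. We have $(Bv)_c=\sum_{e\parallel c}y^{|e|}\sum_{d\subset e}(-1)^{|d|}=1$, so $\widehat Kv=(1-x)\one$. Replace the basis vector indexed by $\emptyset$ by $v$. This change of basis has determinant $1$, whence
\[
\det\widehat K=\det\begin{pmatrix}(1-x)\mu&(1-x)\one^T\\(1-x)\one&K\end{pmatrix}.
\]
The formula follows. For a disjoint union, $1-\mu$ is additive and $K$ is block diagonal.
\end{proof}

From now on $z=xy$ and $\pi_e=1/(1+ez)$. For an edge $ab$, let $\one_{ab}$ be the indicator vector of the common neighbours of $a$ and $b$, and $t_{ab}$ their number. Let $A^{ab}$ be the adjacency matrix of this single edge.

\begin{corollary}
If $C\le3$, then
\begin{equation}\label{eq-three}
\Phi=m_1y-zy(m_2-m_3y)-(y-z)S,\qquad S=w^TN^{-1}w,
\end{equation}
where, summing over the edges,
\begin{equation}\label{eq-N}
N=\Id+\sum_{ab}\bigl[z(1+t_{ab}y)A^{ab}+z^2y\,\one_{ab}\one_{ab}^T\bigr],\qquad
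w=\one+zy\sum_{ab}\one_{ab}.
\end{equation}
If $C\le2$, let $n_e$ be the squared norm of the projection of $\one$ on the $e$-eigenspace of the adjacency matrix. Then $S=\sum_en_e\pi_e$ and
\begin{equation}\label{eq-two}
\Phi=\sum_en_e\Phi_e,\qquad \Phi_e=z(1+ey)\pi_e-ezy/2 .
\end{equation}
\end{corollary}

\begin{proof}
The part of $K$ indexed by edges and triangles is diagonal. Eliminating it gives $\one^TK^{-1}\one=m_2y^2-m_3y^3-yS$. For \eqref{eq-two}, use $m_1=\sum n_e$ and $2m_2=\sum en_e$.
\end{proof}

\begin{example}\rm
For three disjoint edges we get $\Phi=6\Phi_1$, that is, $F=(1+xy)/(1-5xy-3xy^2+3x^2y^3)$. This is the running example of \cite{KMM}.
\end{example}

\section{Asymptotic Average Height}\label{se-aah}

Let $\rho_L$ and $\rho_H$ be the radii of convergence of $L$ and $H$. They are the smallest positive zeros of $\mu$ and of $1-\Phi(x,1)$. Since the series diverge there, the existence of $\lambda_\M$ and $\gamma_\M$ implies
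\begin{equation}\label{eq-abel}
\lambda_\M=\lim_{y\uparrow\rho_L}\frac{\partial_xF}{y\,\partial_yF}(1,y),\qquad
\gamma_\M=\lim_{x\uparrow\rho_H}\frac{\partial_yF}{x\,\partial_xF}(x,1).
\end{equation}
Here $F$ may be replaced by $\Phi$. It follows that $\lambda_\M\in\Q(\rho_L)$ and $\gamma_\M\in\Q(\rho_H)$. In particular $\lambda_\M$ has degree at most $C$.

\subsection{The optimal lower bound}

\begin{proposition}\label{pr-bound}
For every trace monoid and every $y\in(0,\rho_L)$,
\[
\sum_th(t)\,y^{|t|}\ \ge\ \kappa_C\sum_t|t|\,y^{|t|}.
\]
Consequently $\lambda_\M\ge\kappa_C$.
\end{proposition}

The free commutative monoid on $C$ letters has $\lambda_\M=\kappa_C$ \cite[Sec.~6.1]{KMM}, so the constant is optimal. The proof uses the sub-uniform measures of \cite{AM2} and the factorization of a heap at a marked piece, a standard tool since \cite{Vi}. The function $\tau$ below is a multilinear extension, and its use is inspired by the continuous greedy method of \cite{CCPV}.

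\begin{proof}
Draw a trace $t$ with probability $y^{|t|}/L(y)$. Let $\nu(c)$ be the expected number of levels equal to the non-empty clique $c$. Then $\nu_b=\sum_{c\ni b}\nu(c)>0$ is the expected number of occurrences of $b$. Let $\ell_b$ be the index of the level of the last $b$ in $tb$, and let $g_b$ be the level of $t$ with this index (empty if $\ell_b>h(t)$). No letter depending on $a$ occurs in $t$ at an index $\ge\ell_a$. Hence
\begin{equation}\label{eq-par}
\ell_a\le\ell_b\ \Longrightarrow\ \{a\}\parallel g_b .
\end{equation}

A trace with a marked occurrence of $b$ factors uniquely as $t\,b\,s$, where $s$ consists of the pieces strictly above the marked one. Here $t$ is arbitrary, and $s$ is any trace such that $bs$ has a single minimal piece. The level of the marked piece is $g_b\cup\{b\}$, whatever $s$ is. So, for $c\ni b$, the number $\nu(c)$ is proportional to $P(g_b=c\setminus b)$. Summing over $c$ identifies the factor:
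\begin{equation}\label{eq-palm}
\nu(c)=\nu_b\,P(g_b=c\setminus b).
\end{equation}

Fix $r\in(0,1)$. For $u\in[0,r]^\Sigma$, set
\[
\Pi(c)=\prod_{a\in c}(1-u_a),\qquad \tau(u)=\sum_c\nu(c)\bigl(1-\Pi(c)\bigr).
\]
By \eqref{eq-palm}, $\partial_b\tau=\nu_bE[\Pi(g_b)]$. Let $c^*$ be a clique minimizing $\Pi$. Given $t$, list its letters as $b_1,\dots,b_m$ with $\ell_{b_1}\le\dots\le\ell_{b_m}$. By \eqref{eq-par}, $g_{b_i}\parallel\{b_1,\dots,b_i\}$. The minimality of $c^*$ then gives $\Pi(g_{b_i})\ge\prod_{j>i}(1-u_{b_j})$. Multiply by $u_{b_i}$ and add. The right side telescopes, and taking expectations we get
\begin{equation}\label{eq-key}
\sum_{b\in c^*}\frac{u_b}{\nu_b}\,\partial_b\tau\ \ge\ 1-\Pi(c^*).
\end{equation}

We compare $\tau$ with
\[
\sigma(u)=\sum_b\nu_b\int_0^{u_b}\frac{1-(1-s)^C}{Cs}\,ds .
\]
Apply the inequality of the means to the numbers $(1-u_b)^C$, $b\in c^*$, completed by $C-m$ ones. It yields
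\begin{equation}\label{eq-amgm}
\sum_{b\in c^*}\frac{u_b}{\nu_b}\,\partial_b\sigma=\frac1C\sum_{b\in c^*}\bigl(1-(1-u_b)^C\bigr)\le1-\Pi(c^*).
\end{equation}
Now let $u$ maximize $r\sigma-\tau$ on $[0,r]^\Sigma$. Then $u_b\,\partial_b\tau\le r\,u_b\,\partial_b\sigma$ for all $b$. By \eqref{eq-key} and \eqref{eq-amgm}, $1-\Pi(c^*)\le r(1-\Pi(c^*))$. So $\Pi(c^*)=1$, which forces $u=0$. Therefore $\tau\ge r\sigma$ on $[0,r]^\Sigma$. Letting $r\to1$, we obtain
\[
E[h(t)]=\tau(\one)\ge\sigma(\one)=\kappa_C\,E|t| .
\]
The bound on $\lambda_\M$ follows from \eqref{eq-abel}.
\end{proof}

\subsection{The sets of values}\label{sse-values}

\begin{proposition}\label{pr-lambda}
Let $k\ge2$, and let $\theta\in[\kappa_k,1]$ be algebraic of degree $\delta$, with $(k,\delta)\ne(2,3)$. There is a trace monoid with $C\le k+\delta-1$ and $\lambda_\M=\theta$. If $\theta>\kappa_k$, its dependence graph can be chosen connected.
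\end{proposition}

The sequence $\kappa_k$ decreases to $0$, and in the excluded case one can take $k=3$. Together with Proposition \ref{pr-bound} and the bound on the degree, this gives the following.

\begin{corollary}\label{co-lambda}
The values of $\lambda_\M$ are exactly the algebraic numbers of $(0,1]$. The rational values taken with $C\le k$ are exactly the rationals of $[\kappa_k,1]$. If $\theta\in(0,1)$ has degree $\delta$ and $k$ is the least integer with $\kappa_k\le\theta$, then the least $C$ for which $\theta$ occurs lies between $\max(k,\delta)$ and $k+\delta$.
\end{corollary}

\begin{proposition}\label{pr-gamma}
Let $k\ge3$. The values of $\gamma_\M$ on the trace monoids with $C\le k$ are exactly the algebraic numbers of $[1,k]$. Those in $(1,3)$ are obtained with $C\le3$ and a connected dependence graph.
\end{proposition}

Both propositions are proved in the Appendix. Comparable inverse problems were solved by Lind for the spectral radii of non-negative integer matrices \cite{Li}, and by Estes and Salez for the eigenvalues of graphs and of trees \cite{Es,Sa}. Here the number to be prescribed is the logarithmic slope of the curve $\Phi=1$ at a point, so those results do not apply.

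\section{Some Examples}\label{se-ex}

\subsection{Triangle-free graphs}

One might hope that Proposition \ref{pr-gamma} holds for $k=2$. One might also hope that the two necessary conditions on $\lambda_\M$, namely $\lambda_\M\in[\kappa_C,1]$ and $\deg\lambda_\M\le C$, are sufficient. Both statements are false.

\begin{proposition}\label{pr-two}
Assume $C\le2$.

\noindent 1) The number $\gamma_\M$ has at most four non-real conjugates. For instance $\gamma_\M\neq2^{1/7}$.

\noindent 2) If $\lambda_\M$ is irrational and close enough to $3/4$, then its conjugate $\lambda'$ is bounded by an absolute constant.
\end{proposition}

\begin{proof}
1) We may assume $\rho_H\ne1$. With $X=1/x$, formula \eqref{eq-three} gives
\[
\frac{x}{(1-x)H}=\frac{\mu(1)}{X-1}-\frac{m_2}{X}+\sum_e\frac{n_e}{X+e}.
\]
If this function has $p$ poles, it has at most $p-1$ zeros. At most two residues are negative, so at least $p-5$ of the intervals between consecutive poles contain a zero. Hence $\rho_H$ has at most four non-real conjugates, and so does $\gamma_\M\in\Q(\rho_H)$.

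2) The polynomial $\mu$ has conjugate roots $\rho<\rho/q$. Let $t_i$ be the eigenvalues of the graph multiplied by $\rho$, and let the measure $\nu$ put mass $\rho n_e$ at $\rho e$. It has total mass $1+q$ and mean $\bar t=2q/(1+q)$. With $W(v)=1-\int v(1+vt)^{-1}d\nu(t)$, formulas \eqref{eq-three} and \eqref{eq-abel} give
\[
1-\lambda_\M=\frac{W(1)}{1-q},\qquad 1-\lambda'=\frac{W(1/q)}{1-1/q}.
\]
In a triangle-free graph, at most $m_2$ walks of length two start at a given node. Thus $|t_i|\le\sqrt q$ (Nosal's bound). Jensen's inequality gives $1-\lambda_\M\le q/(1+3q)$, so $\eps=1-q$ tends to $0$ as $\lambda_\M\to3/4$.

Since $\bar t=\sqrt q+O(\eps^2)$, the variance of $\nu$ is $O(\eps^2)$. From $\max t_i\ge\bar t$, $\sum t_i^2=2q$ and $\sum t_i^3=0$, we get $-\min t_i\ge\bar t^{\,3}/(2q-\bar t^{\,2})$. So the two extreme $t_i$ are $\pm\sqrt q+O(\eps^2)$, and the others are $O(\eps)$. In particular $|q+t_i|\ge\eps/3$. It follows that
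\[
W(1/q)=1-\frac{1+q}{q+\bar t}-\frac1{(q+\bar t)^2}\int\frac{(t-\bar t)^2}{q+t}\,d\nu=O(\eps).\qedhere
\]
\end{proof}

Thus the bound $k+\delta-1$ of Proposition \ref{pr-lambda} is exact for $k=\delta=2$. We do not have a complete description of the irrational values of $\lambda_\M$ for fixed $C$, nor of the values of $\gamma_\M$ for $C=2$.

\subsection{Adding a commutation}

It is conjectured in \cite[Sec.~5.5]{KMM} that $D_1\subset D_2$ implies $\gamma_\M(\Sigma,D_1)\ge\gamma_\M(\Sigma,D_2)$.

\begin{proposition}
Consider the disjoint union of $K_{n,n}$ and two isolated nodes. For large $n$, making these two letters commute strictly decreases $\gamma_\M$.
\end{proposition}

\begin{proof}
Let $r$ be the number of non-empty cliques on the two extra letters, so $r=2$ before and $r=3$ after. By \eqref{eq-two},
\[
1/H=\frac{(1-nx)(1-n^2x)}{1+nx}-rx+O(x^2),
\]
so $\rho=\rho_H$ satisfies $1-n^2\rho=rn^{-2}+O(n^{-3})$. By \eqref{eq-two} and \eqref{eq-abel}, with $z=\rho$,
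\[
2-\gamma_\M=\frac{\sum n_e(1-e^2\rho)\pi_e^2}{\sum n_e\bigl((1+e)\pi_e^2-e/2\bigr)}
=\frac{2+2r/n+O(n^{-2})}{n^2-2n+O(1)}=\frac2{n^2}+\frac{2r+4}{n^3}+O(n^{-4}).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Proposition \ref{pr-lambda}}

Free and free commutative monoids give the endpoints, so let $\kappa_k<\theta<1$. Let $\theta_1=\theta,\dots,\theta_\delta$ be the conjugates of $\theta$. Put $\Lambda(y)=\partial_x\Phi(1,y)$. By \eqref{eq-abel}, we need a monoid with rational weights such that
\[
\Lambda(\rho)+\theta\rho\mu'(\rho)=0,
\]
where $\rho$ is the smallest positive root of $\mu$ and is simple. We build it as a free product, so its dependence graph is connected. Both $\Lambda$ and $1-\mu$ are additive.

Let $Q(p_1,\dots,p_j)$ be the free commutative monoid with these weights, and write $Q_j(p)$ when they all equal $p$. Its height is a maximum of $j$ exponents. Inclusion-exclusion gives
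\begin{equation}\label{eq-Q}
\mu=\prod_i(1-p_iy),\qquad
\Lambda=\mu\sum_{J\ne\emptyset}(-1)^{|J|-1}\frac{\prod_{i\in J}p_iy}{1-\prod_{i\in J}p_iy}.
\end{equation}
For $Q_2(a)$ this is $\Lambda=2ay/(1+ay)-a^2y^2$. The factor $Q_2(a)$ may be used with any rational multiplicity $u\ge1$. Indeed, by \eqref{eq-two}, it suffices to take an $m$-regular bipartite graph with $um$ nodes on each side, all of weight $a/m$.

\medskip\noindent\emph{Step 1: a real solution.}
Take the free product of the factors
\[
Q_1(p'),\ Q_2(s),\dots,Q_{k-1}(s),\ Q_k(p)
\]
and of the \emph{tuning factors} $Q_2(s_i)$, where $s_i=is$ for $1\le i\le\delta+2$, each with multiplicity $2$. Choose $p'$ so that $\mu(1)=0$. For $s=0$ we have $p'=(1-p)^k$. By \eqref{eq-Q}, the ratio $-\Lambda(1)/\mu'(1)$ then tends to $1$ as $p\to0$, and to $\frac1k\sum_i\binom ki(-1)^{i-1}/i=\kappa_k$ as $p\to1$. So, for some small $s>0$ and some $p$, this ratio equals $\theta$ and all weights lie in $(0,1)$. Let $\mu_0$ be the corresponding M\"obius polynomial.

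\medskip\noindent\emph{Step 2: the other roots.}
Choose $\omega_2,\dots,\omega_\delta$ as follows. If $\theta_j$ is real, take $\omega_j>0$. To a complex conjugate pair, assign a conjugate pair with arguments $\pm2\pi/5$. Apart from these pairs, the moduli are distinct. For small $\eps>0$ and $\sigma\ge0$, set
\[
y_j=\omega_j/\eps,\qquad \rho_1=1,\qquad \rho_j=y_j(1+\sigma^2w_j)\quad(j\ge2).
\]
The $w_j$, to be chosen, have the same symmetry under conjugation as the $\theta_j$. For each real $\theta_j$, $j\ge2$, add two factors $Q(a/2,2a)$. For each conjugate pair, add two factors $Q_5(a)$. In both cases $1/a=(1\pm\sigma)|y_j|$. These \emph{pole factors} have at most $k+\delta-1$ letters, because $(k,\delta)\neq(2,3)$. Finally add factors $Q_{k+i}(a_i)$ for $1\le i<\delta$. We require
\begin{equation}\label{eq-mu}
\mu=\frac{\mu_0(y)}{1-y}\prod_{j=1}^\delta(1-y/\rho_j).
\end{equation}

Apart from the tuning and pole factors, there is one factor of each size $1,\dots,k+\delta-1$. Declare one weight in each of them \emph{adjustable}. The non-constant coefficients of $\mu$ form an invertible triangular affine function of the adjustable weights.

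First let $\sigma=0$. Since the $\omega_j$ have positive real parts, the coefficient of $(-y)^{k+i}$ in \eqref{eq-mu} is equivalent to $c_i\eps^i$ with $c_i>0$. We solve for $a_{\delta-1},\dots,a_1$ in turn and find $a_i^{k+i}\sim c_i\eps^i$. Indeed, a factor of index $l>i$ contributes $O(\eps^{l(k+i)/(k+l)})=o(\eps^i)$ to this coefficient, and the pole factors contribute $O(\eps^{k+i})$. The coefficients of degree at most $k$ are then matched by changing the first $k$ adjustable weights by $o(1)$. For fixed $\eps$ and $w_j$ and small $\sigma>0$, we keep \eqref{eq-mu} by moving the adjustable weights continuously.

\medskip\noindent\emph{Step 3: the conjugate equations.}
Put $E_j=\Lambda(\rho_j)+\theta_j\rho_j\mu'(\rho_j)$. By Step 1, $E_1\to0$ when $\sigma\to0$ and then $\eps\to0$.

Fix a small $\eps$ and $j\ge2$. By \eqref{eq-Q}, for $\sigma=0$ only the two pole factors attached to $\theta_j$ have a pole at $y_j$. Indeed, the other pole factors have their poles on other circles, and all remaining poles have modulus $o(1/\eps)$. The two factors contribute $g\bigl(y/((1\pm\sigma)y_j)\bigr)$ to $\Lambda$, where $g$ has a simple pole at $1$, say with residue $c\ne0$. At $y=\rho_j$, the polar parts add up to
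\[
c\Bigl(\frac{1+\sigma}{\sigma^2w_j-\sigma}+\frac{1-\sigma}{\sigma^2w_j+\sigma}\Bigr)\ \longrightarrow\ -2c(w_j+1)\qquad(\sigma\to0).
\]
So $\lim_{\sigma\to0}E_j$ is a non-constant affine function of $w_j$ alone. We take its zero as $w_j$. This choice has the required symmetry.

Now change the tuning multiplicities to $2+u_i$, with $\sum u_is_i=\sum u_is_i^2=0$. This preserves $\mu$ and adds to $\Lambda$ the function
\[
\sum_i\frac{2u_is_iy}{1+s_iy}=\frac{y^3P(y)}{\prod_i(1+s_iy)} .
\]
By partial fractions, $u\mapsto P$ is a linear bijection onto the polynomials of degree less than $\delta$. Choose $P$ by interpolation at the $\rho_j$, so that all the $E_j$ are cancelled. As $\sigma\to0$, $P$ tends to a polynomial proportional to $\prod_{j\ge2}(1-y/y_j)$, whose value at $1$ tends to $0$ with $\eps$. We can therefore fix $\eps$ and $\sigma$ so that all $|u_i|<1$ and all weights lie in $(0,1)$.

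\medskip\noindent\emph{Step 4: rationality.}
The field $\Q(\theta)$ is dense in $\Q(\theta)\otimes\mathbb R$. Replace the $\rho_j$ by the conjugates of an element $\rho\in\Q(\theta)$, very close to them. Replace the non-adjustable weights, including the $s_i$, and the non-constant coefficients of $\mu_0/(1-y)$ by close rationals. Then \eqref{eq-mu} has rational coefficients, so the adjustable weights that it determines are rational. The $E_j$ are now the conjugates of one element of $\Q(\theta)$. Hence the interpolating polynomial $P$ and the $u_i$ are rational.

By continuity we still have $|u_i|<1$, and all weights lie in $(0,1/\rho)$. Thus $\mu'<0$ on $[0,\rho]$, so $\rho$ is the smallest positive root of $\mu$ and is simple. The resulting monoid has $\lambda_\M=\theta$. \qed

\section{Proof of Proposition \ref{pr-gamma}}

The condition is necessary by \cite[Prop.~5.1]{KMM}. By \cite[Prop.~5.3]{KMM}, $\gamma_\M$ is additive over the components of the dependence graph when each has at least two letters. Direct products of free monoids on two letters thus give the integer values, and allow us to add $1$ to both $\gamma_\M$ and $C$. It remains to obtain each algebraic $\theta\in(1,3)$ with $C\le3$ and a connected dependence graph.

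Rescaling $y$ is no longer allowed, so the problem is one in integers. We prescribe $\Phi$ to first order at $y=1$, and show that the prescribed function is a lattice point lying deep inside a cone generated by graphs.

\subsection{Jets and patterns}

View $\Phi$ as a function of $(z,y)$ and put $y=1+\eta$ with $\eta^2=0$. The result $\phi(z)+\eta\Psi(z)$ is the \emph{jet} of the graph. Its coefficient of $z$ is $\sum_{i\ge1}m_i\bigl(1+(i-1)\eta\bigr)$. If $\rho_H$ is a simple zero of $1-\phi$, then \eqref{eq-abel} reads
\begin{equation}\label{eq-jet}
\gamma_\M=1+\frac{\Psi(\rho_H)}{\rho_H\,\phi'(\rho_H)} .
\end{equation}

A \emph{pattern} consists of a finite set $V$ of nodes, a symmetric matrix $A_0$ of non-negative integers counting \emph{plain edges}, and a list of \emph{blocks}. A block is a complete tripartite graph on a subset of $V$. Blocks may overlap or be repeated. We define $\Phi$ and the jet of a pattern by \eqref{eq-three}, with $m_1=|V|$. Each block contributes separately to $m_2$, $m_3$ and the sums in \eqref{eq-N}. The plain edges add $zA_0$ to $N$ and $\frac12\one^TA_0\one$ to $m_2$. Without blocks, \eqref{eq-two} remains valid.

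\begin{lemma}\label{le-cover}
For every pattern and all large $n$, the function $2n\Phi$ is that of a graph with $C\le3$.
\end{lemma}

\begin{proof}
This is a voltage construction \cite{GT}. Take two copies of the pattern, and replace each diagonal entry of $A_0$ by as many edges between the two copies of the node. Regard each plain edge as a block with two nodes. Give the pairs (block $B$, node $v$ of $B$) distinct powers of ten $s(B,v)$. For each $i\in\Z/n\Z$, place a copy of $B$ on the nodes $(v,i+s(B,v))$.

For large $n$, a closed walk of length two or three gives an equality between two sums of powers of ten, which must then have the same terms. This forces the walk to stay in one copy of one block. So the graph is simple, each triangle lies in a copy of a block, and $C\le3$. Its vector $w$ is constant on the fibres over $V$, and on such vectors $N$ acts as in the pattern. Hence all terms of \eqref{eq-three} are multiplied by $2n$.
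\end{proof}

Suppose that all blocks are triangles, $t_v$ of them containing $v$. Let $A$ count plain edges once and sides of triangles twice. At $y=1$, the vector $\psi=N^{-1}w$ is characterized by
\begin{equation}\label{eq-psi}
(1+t_vz^2)\psi_v+z\sum_uA_{vu}\psi_u=1+t_vz\qquad(v\in V).
\end{equation}
Differentiating $w^TN^{-1}w$ in $y$, we see that the jet of $S$ is
\begin{equation}\label{eq-S}
\sum_v(1+t_vz)\psi_v+\eta z\sum_{\text{triangles}}\Omega,\qquad
\Omega=2\sum_i\psi_i-2\sum_{i<j}\psi_i\psi_j-z\sum_i\psi_i^2 ,
\end{equation}
where $i,j$ run over the three nodes of the triangle.

A \emph{switch} on three distinct nodes removes two plain edges between each pair, adds a triangle on the three nodes, and attaches a new leaf to each of them. Equation \eqref{eq-psi} keeps the same solution, with the value $1-z\psi_v$ on the leaf at $v$. The first sum in \eqref{eq-S} grows by $3$, and $(m_1,m_2,m_3)$ grows by $(3,0,1)$. So the switch adds to the jet
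\begin{equation}\label{eq-switch}
4z+\eta z\bigl(2-(1-z)\Omega\bigr),
\end{equation}
and the effects of several switches add up.

Let $\delta$ be the degree of $\theta$, and from now on let $k=\max(3,\delta)$. We take a large and sufficiently divisible integer $b$. We then take $d=18l^2$, where $l$ is large and sufficiently divisible in terms of $b$. ``In the limit'' means $b\to\infty$ and $d/b\to\infty$. Let $\cV_j$ be the real vector space with basis
\[
z,\ z\pi_d,\ z\pi_b^i\ (1\le i\le j),\qquad
\eta z,\ \eta z\pi_{-1},\ \eta z\pi_d,\ \eta z\pi_d^2,\ \eta z\pi_b^i\ (1\le i\le2j).
\]
It consists of the jets which vanish at $0$, are $O(z)$ at infinity, and have poles of at most the indicated orders. Norms and limits refer to coordinates in this basis. Let $\cV'\subset\cV_1$ be obtained by omitting $z\pi_b$ and $\eta z\pi_b^2$.

Let $\cS$ be the additive monoid of the jets in $\cV_k$ of graphs with $C\le3$. Let $\cG$ and $\cK$ be the group and the real convex cone that it generates. By Lemma \ref{le-cover}, if a pattern has jet $J\in\cV_k$, then $J\in\cK$ and $2J\in\cG$.

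\subsection{Poles of low order}

\begin{lemma}\label{le-low}
There are constants $r,R>0$, independent of $b$ and $d$, with the following properties.

\noindent 1) $\cK$ contains a ball of $\cV_1$ of radius $r$ whose centre has norm at most $R$.

\noindent 2) $\cG$ contains a basis of $\cV'$ made of vectors of norm at most $R$.

\noindent 3) $\cK\cap\cV_1$ contains a jet whose coefficient of $z$ tends to $1+2\eta$ in the limit.
\end{lemma}

\begin{proof}
Let $a=(1,1,1,1,1,1,2,2,2)^T$, and let $a'$ be $la$ with one more entry equal to $1$. Consider the three patterns without blocks
\[
P_d:\ A_0=\tfrac d3\one\one^T\ \text{(three nodes)},\quad
P_{-1}:\ A_0=a'a'^T-\Id,\quad
P_b:\ A_0=b\,\Id+\tfrac{d-b}{18}aa^T .
\]
For $e\in\{-1,b\}$, the eigenvalues of $P_e$ are $e$ and $d$, and $\psi_v=\pi_d+\alpha_v(\pi_e-\pi_d)$. In $P_b$, $\alpha_v=1/3$ on six nodes and $-1/3$ on three. In $P_{-1}$ the same holds in the limit on the first nine nodes. In $P_d$, $\psi_v=\pi_d$. In each pattern these nodes are pairwise joined by at least $d/20$ edges. The jet lies in $\cV_1$ and has norm $O(d)$, by \eqref{eq-two} and the identity $\Phi_{-1}=zy/2-\eta z\pi_{-1}$.

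For a switch, put $g=\pi_e-\pi_d$. Then
\[
2-(1-z)\Omega=B_0+B_1\sum\alpha_i+B_2\sum_{i<j}\alpha_i\alpha_j+B_3\sum\alpha_i^2,
\]
where $B_0=2-(1-z)(6\pi_d-6\pi_d^2-3z\pi_d^2)$ tends to $2-6\pi_d+6\pi_d^2$. The other coefficients are as follows.
\[
\begin{array}{l|c|c}
&\text{limit for }e=-1&\text{limit for }e=b\\\hline
B_1=-(1-z)g(2-4\pi_d-2z\pi_d)&-2+6\pi_d-4\pi_d^2&-2\pi_b+6\pi_d-4\pi_d^2\\
B_2=2(1-z)g^2&2\pi_{-1}-4\pi_d+2\pi_d^2&2\pi_b^2-4\pi_d+2\pi_d^2\\
B_3=z(1-z)g^2&\pi_{-1}-1&0
\end{array}
\]
The limits are computed with the rules
\begin{equation}\label{eq-rules}
z\pi_e=(1-\pi_e)/e,\qquad \pi_e\pi_f=(e\pi_e-f\pi_f)/(e-f).
\end{equation}
We use six switches: one in $P_d$, three in $P_{-1}$ where the $\alpha_i$ have signs $(+,+,+)$, $(-,-,-)$, $(+,+,-)$, and two in $P_b$ with signs $(+,+,+)$, $(-,-,-)$. In the limit, the first four brackets span the same space as $B_0,\dots,B_3$ for $e=-1$, which is the span of $1,\pi_{-1},\pi_d,\pi_d^2$. The last two add $\pi_b$ and $\pi_b^2$.

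The one-node patterns give the jets $z$, $\Phi_b/b$ and $\Phi_d/d$ in $\cK$, and $\Phi_e/e\to zy(\pi_e-1/2)$. These three jets and the six vectors \eqref{eq-switch} therefore tend to a basis of $\cV_1$. If $\Delta$ is one of the six vectors and $J$ is the jet of its pattern, then $J/d+s\Delta\in\cK$ for $0\le s\le1/50$. Summing, we find in $\cK$ a bounded parallelepiped whose edges tend to a basis. This proves 1).

For 2), take the pattern $A_0=a''a''^T$, where $a''=(2,1,\dots,1)^T$ has $d-3$ entries. Its jet is $(d-3)z+(d-4+4/d)(\Phi_d-z)$. So $\cG$ contains twice each of the following: $z$, the jet $4(\Phi_d-z)/d$, the first four switch vectors, and the difference $2\eta zB_1$ of the last two. These seven vectors lie in $\cV'$ and tend to a basis of it.

For 3), let $m=2b+1$. Take $3m$ nodes, $t=bd/m^3$ copies of the block $K_{m,m,m}$, and $A_0=s\,\Id$ with $s=b+d/m^2$. Then
\[
S=\frac{3m(1+tm^2zy)^2}{1+z\bigl(s+2tm(1+my)\bigr)+tm^3z^2y}.
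\]
At $y=1$ the denominator is $(1+bz)(1+dz)$, so the jet lies in $\cV_1$. Moreover $m_3=bd$ and $m_1+m_2=O(d)$. Divide the jet by $m_1+m_2+m_3$.
\end{proof}

\subsection{Poles of high order}

We first produce such poles with matrices of arbitrary signs. Let $\varpi=1/(1+\zeta)$, and let $E$ be the $\Q$-span of $1,\varpi,\dots,\varpi^k$. Fix $j\in\{2,\dots,k\}$, a sign, and a small rational $\eps>0$. Set
\[
\xi_0=\tfrac12(1+\varpi)\pm\eps(\varpi^j-\varpi),\qquad
\xi_i=\tfrac14\zeta^i\varpi^{i+1}\ \ (1\le i<k),\qquad \xi_k=0 .
\]

\begin{lemma}\label{le-signed}
This list extends to a finite vector $\xi$ of elements of $E$ such that
\[
(\Id+\zeta G+\zeta^2T)\,\xi=\mathbf e_0:=(1,0,\dots,0)^T .
\]
Here $G$ is symmetric and rational. The matrix $T$ is diagonal, equal to an integer $\tau>0$ at the indices $1,\dots,k-1$ and to $0$ elsewhere.
\end{lemma}

\begin{proof}
The symmetric kernel
\[
\frac{\zeta\xi_0(\zeta)-\zeta'\xi_0(\zeta')}{\zeta-\zeta'}-\xi_0(\zeta)\xi_0(\zeta')-(1-\tau\zeta\zeta')\sum_{i=1}^{k-1}\xi_i(\zeta)\xi_i(\zeta')
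\]
belongs to $E\otimes E$ and vanishes for $\zeta=0$. Write it as a matrix in the basis $(\zeta\varpi)^i$, $1\le i\le k$. The first diagonal entry is the coefficient of $\zeta\zeta'$, namely $3/16+O(\eps)>0$. The term in $\tau$ adds $\tau/16$ to each other diagonal entry. So the matrix is positive definite for large $\tau$. Positive rationals being sums of squares, the kernel is a finite sum $\sum_{i>k}\xi_i(\zeta)\xi_i(\zeta')$ with $\xi_i\in E$ and $\xi_i(0)=0$. The entries of $\xi$ now span $E$.

The vector $v=(\mathbf e_0-\xi)/\zeta-\zeta T\xi$ has entries in $E$. By construction,
\[
\xi(\zeta')^Tv(\zeta)=-\frac{\xi_0(\zeta)-\xi_0(\zeta')}{\zeta-\zeta'}-(\zeta+\zeta')\,\xi(\zeta')^TT\xi(\zeta),
\]
which is symmetric. Let $X$ and $Y$ be the coefficient matrices of $\xi$ and $v$ in a basis of $E$. Then $X$ has independent columns and $X^TY$ is symmetric. With $Z=(X^TX)^{-1}X^T$, the symmetric matrix $G=YZ+Z^TY^T-Z^TX^TYZ$ satisfies $GX=Y$, that is, $G\xi=v$.
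\end{proof}

\begin{lemma}\label{le-high}
We have $\cK+\cV_1=\cV_k$.
\end{lemma}

\begin{proof}
We turn Lemma \ref{le-signed} into a pattern, with $\zeta=bz$. Take a group of $9$ nodes for the index $0$, and a group of $36$ nodes for each other index. Let $r_0$ be equal to $1/3$ on six nodes of group $0$ and to $-1/3$ on the other three. For $i\geq1$, let $r_i$ be equal to $1/6$ on half of group $i$ and to $-1/6$ on the other half. Each $r_i$ vanishes outside its group. The $r_i$ are orthonormal, and orthogonal to the positive vector $u=\one-r_0$. The matrix
\[
A_0=b\sum_{i,i'}G_{ii'}r_ir_{i'}^T+d\,\frac{uu^T}{u^Tu}
\]
has integer entries, all at least $cd$ for a constant $c>0$. The vector $\psi=\pi_du+\sum_i\xi_ir_i$ satisfies
\begin{equation}\label{eq-almost}
(\Id+zA_0)\psi+tz^2\sum_{i=1}^{k-1}\xi_ir_i=\one,\qquad t=b^2\tau .
\end{equation}
Take $n$ disjoint copies, with $n$ sufficiently divisible, and modify each of the groups $1,\dots,k-1$ as follows.
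\begin{itemize}
\item Split each half into triples. Put $t$ triangles on each triple, and remove $2t$ plain edges from each of its sides.
\item Remove a perfect matching of plain edges inside each half, and one between the two halves.
\item Add auxiliary nodes, each joined equally often to positive and to negative nodes of this group, in any of the copies. Do so in such a way that each node of the group has $t$ edges to auxiliary nodes of degree $2$, and two edges to auxiliary nodes of degree $d-t/2$.
\end{itemize}
Give an auxiliary node of degree $q$ the value $1-qz\pi_d$. Then \eqref{eq-psi} holds there. At a node of a modified group, \eqref{eq-almost} shows that the left side of \eqref{eq-psi} is
\[
1+tz^2\pi_d-2z\pi_d+tz(1-2z\pi_d)+2z\bigl(1-(d-t/2)z\pi_d\bigr)=1+tz .
\]
At the other nodes, \eqref{eq-psi} is \eqref{eq-almost}. So $\psi$ is the solution of \eqref{eq-psi}.

The first sum in \eqref{eq-S} is $n\xi_0$ plus a combination of $1$ and $\pi_d$. On the groups $1,\dots,k$ we have $\psi_v=O(1/z)$ at infinity. So the jet $J$ lies in $\cV_k$, and stays there after switches on these groups. A class modulo $\cV_1$ is read on the principal part at $z=-1/b$: we keep the orders $\ge2$ of $\phi$ and the orders $\ge3$ of $\Psi$. For $J/n$, the $\phi$-component is that of $\mp\eps(1-z)\pi_b^j$. The $\Psi$-component stays bounded when $d\to\infty$ with $b$ fixed.

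Consider the switches on nodes of the groups $1,\dots,k$ where $6(\psi-\pi_d)$ takes the values $(\pm\xi_i,0,0)$ or $(\xi_i,\pm\xi_{i'},0)$. Near $\zeta=-1$, both $z$ and $\pi_d$ tend to $0$ in the limit. So the principal part of $2-(1-z)\Omega$ tends to that of
\[
\mp\xi_i/3,\qquad\text{respectively}\qquad -(\xi_i\pm\xi_{i'})/3\pm\xi_i\xi_{i'}/18 .
\]
The $\xi_i$ have poles of each order $2,\dots,k$, and their products of each order $4,\dots,2k$. Hence these limits positively span the space of $\Psi$-components. This is an open condition, so it holds, uniformly, for large $b$ and $d/b$.

All these switches can be made simultaneously, up to a fixed multiple of $d$ times in each copy. For large $d$, by convexity, the image of $\cK$ in $\cV_k/\cV_1$ thus contains the above $\phi$-component together with any $\Psi$-component in the unit ball. As $j$ and the sign vary, these vectors positively span the quotient.
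\end{proof}

\subsection{End of the proof}

Put $\vartheta=\theta-1\in(0,2)$, with conjugates $\vartheta_1=\vartheta,\dots,\vartheta_\delta$, and
\[
\chi_j=\frac{z(1+\eta\vartheta_j)}{1+bz(1+\eta\vartheta_j)}=z\pi_b(1+\eta\vartheta_j\pi_b).
\]
Take a small fixed multiple of the centre in Lemma \ref{le-low}.1, and add non-negative multiples of $z$ and of the jet in Lemma \ref{le-low}.3. Since $0<\vartheta<2$, we can obtain a jet $W^*$ whose coefficient of $z$ is $1+\eta\vartheta$. The cone $\cK$ contains a ball of $\cV_1$ around $W^*$, of radius independent of $b$ and $d$.

The jet $W^*/\chi_1=W^*(1+bz-\eta\vartheta)/z$ lies in $1+\cV'$. By Lemma \ref{le-low}.2, it is within $7R$ of some $U\in1+(\cG\cap\cV')$. By \eqref{eq-rules}, multiplication by $\chi_1$ maps $\cV'$ to $\cV_1$ with norm $O(1/b)$. So for large $b$, the jet $W=\chi_1U$ is interior to $\cK\cap\cV_1$ in $\cV_1$. By Lemma \ref{le-high}, it is interior to $\cK$ in $\cV_k$. We now fix $b$, $d$ and $U$.

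Choose $s_1,\dots,s_p\in\cS$ whose cone has $W$ in its interior and whose group $\cG_0$ contains $z$ and $1-U$. This group is a lattice of full rank with rational coordinates. We use a standard fact on such cones, as in \cite{Li}: there is an integer $c$ such that any $X\in\cG_0$ of the form $\sum(c+x_i)s_i$, with real $x_i\ge0$, belongs to $\cS$. Indeed $\sum(x_i-\lfloor x_i\rfloor)s_i$ lies in a finite subset of $\cG_0$, whose elements are integer combinations of the $s_i$ with coefficients at least $-c$.

By Minkowski's theorem, $\Q(\theta)$ contains algebraic integers $\alpha=\alpha_1\to+\infty$ whose other conjugates $\alpha_j$ tend to $0$. For a positive integer $M$, define $X$ by
\begin{equation}\label{eq-X}
1-X=U\prod_{j=1}^\delta(1-M\alpha_j\chi_j).
\end{equation}
Let $q$ be a positive integer such that $q\vartheta$ is an algebraic integer. Expanding the product shows that $X-(1-U)$ is a combination of the jets
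\[
U(z\pi_b)^i,\qquad \eta\pi_bU(z\pi_b)^i\qquad(1\le i\le\delta).
\]
The coefficients are Galois invariant, hence lie in $(M/q)\Z$. These jets are rational vectors of $\cV_k$. So we can fix $M$ such that $X\in\cG_0$ for every $\alpha$. Moreover $X/(M\alpha)\to W$ as $\alpha\to\infty$. For large $\alpha$, the fact above gives $X-z\in\cS$. Adding an isolated node, we get a graph with jet $X$, with $C\le3$, and with a connected dependence graph.

Let $\beta=M\alpha-b$. The factor $j=1$ of \eqref{eq-X} has numerator $1-\beta z(1+\eta\vartheta)$. The zeros and poles of everything else stay away from $0$ as $\alpha\to\infty$. Hence
\[
1-X=(1-\beta z-\eta\vartheta\beta z)(V_0+\eta V_1),
\]
where $V_0,V_1$ are regular and $V_0\ne0$ on $[0,1/\beta]$. So $\rho_H=1/\beta$, and we have $\rho_H\phi'(\rho_H)=V_0(\rho_H)$ and $\Psi(\rho_H)=\vartheta V_0(\rho_H)$. By \eqref{eq-jet}, $\gamma_\M=1+\vartheta=\theta$. \qed

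\end{document}
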